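\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Palindromes and the nilpotency degree of a nilradical]{Palindromes and the nilpotency degree of the nilradical of a solvable Lie algebra on two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ be the Lie algebra generated, over a field of characteristic~$0$, by a sum $D$ of $k$ Jordan blocks with equally spaced eigenvalues and a matrix $E$ that links consecutive blocks. Cagliero, Levstein and Szechtman determined the nilpotency degree of the nilradical of $\h$: it equals $k-1$, apart from one trivial case and one family with an orthogonal symmetry.

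We give a short and self-contained proof of their theorem. The entries of a bracket of $D$ and $E$ are read as coefficients of words in a Lie polynomial, and the theorem reduces to two elementary facts about words in two letters. The classification of the uniserial modules of an extension of a free nilpotent Lie algebra follows.
\end{abstract}

\maketitle

\section{Introduction}

A module is uniserial if its submodules form a chain. For associative algebras these modules have a long history, from the work of T.~Nakayama \cite{Na} on serial rings to the parametrizing varieties of B.~Huisgen-Zimmermann \cite{HZ}. For solvable Lie algebras they have been classified one family at a time. P.~Casati, A.~Previtali and F.~Szechtman \cite{CPS} treated the extension of an abelian Lie algebra by an invertible operator. L.~Cagliero, L.~Guti\'errez Frez and F.~Szechtman \cite{CGS} treated the extension of a free $2$-step nilpotent Lie algebra by an invertible Jordan block, and L.~Cagliero, F.~Levstein and F.~Szechtman \cite{CLS} passed from $2$ steps to any number of steps.

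The last classification rests on a problem about matrices. Let $\F$ be a field of characteristic $0$, and let $J^m(\alpha)$ be the upper triangular Jordan block of size $m$ and eigenvalue $\alpha$. Take
\begin{itemize}
\item scalars $\alpha,\lambda\in\F$;
\item positive integers $\vec d=(d_1,\dots,d_k)$ with sum $d$, where $k\ge2$;
\item a sequence $S=(S(1),\dots,S(k-1))$ of matrices, where $S(i)$ has size $d_i\times d_{i+1}$ and $S(i)_{d_i,1}\ne0$.
\end{itemize}
We call such a sequence $S$ \emph{admissible}. Put
\[
D(\alpha,\lambda)=\bigoplus_{i=1}^{k}J^{d_i}\big(\alpha-(i-1)\lambda\big),
\qquad
E(S)=\begin{pmatrix}
0&S(1)&&\\
&\ddots&\ddots&\\
&&0&S(k-1)\\
&&&0
\end{pmatrix}.
\]
These matrices generate a solvable subalgebra $\h(\alpha,\lambda,S)$ of $\gl(d)$. For $\lambda\neq0$ its nilradical $\n(S)$ is strictly block upper triangular, so it has nilpotency degree at most $k-1$. Suppose that $S$ is normalized (Definition \ref{def.norm}) and $\vec d\ne(1,\dots,1)$. The main theorem of \cite{CLS} says that the degree is less than $k-1$ exactly when
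\begin{itemize}
\item $d$ is odd and $d_i=d_{k+1-i}$ for all $i$,
\item $d_1=d_k=1$, and
\item $E(S)$ is fixed by the automorphism $\phi$ of \eqref{eq.phi},
\end{itemize}
and that it then equals $k-2$. The full statement is Theorem \ref{thm.main} below.

The proof in \cite{CLS}, the only one we know, has two long stages. For the canonical sequence, in which each $S(i)$ has a single non-zero entry, ten propositions track the minimal ranks of the blocks of elements of $\n(S)$. For a general sequence, nested inductions on blocks and diagonals then eliminate the entries of $S$ that break the symmetry.

Our proof starts from the word
\begin{equation}\label{eq.w}
w=x^{d_1-1}\,y\,x^{d_2-1}\,y\cdots y\,x^{d_k-1}.
\end{equation}
If $P(x,y)$ is a Lie polynomial of degree $d-1$, then the upper right entry of $P(D(0,0),E(S))$ is the coefficient of $w$ in $P$. The first stage therefore asks which words occur in Lie polynomials. This is a problem of Sch\"utzenberger, solved by G.~Duchamp and J.-Y.~Thibon \cite{DT}: the exceptions are the powers $z^n$ of a letter, $n\ge2$, and the palindromes of even length. We prove the part we need in two paragraphs (Proposition \ref{prop.DT}).

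In the second stage, a failure of symmetry produces a linear combination of words, each obtained from the palindrome $w$ by deleting a few letters $x$. Exactly one of these words departs from $w$ first. Lemma \ref{lem.first} shows that this word cannot be cancelled by the others, so no elimination is needed.

The normalization of $S$, the sufficiency of the symmetry, and the idea of examining the lowest diagonal on which the symmetry fails are taken from \cite{CLS}. Proposition \ref{prop.DT} is the theorem of \cite{DT}. It was reproved by I.~Michos \cite{M1}, who later determined the pairs of words that have equal or opposite coefficients in all Lie polynomials \cite{M2}. Our Lemma \ref{lem.strip} is essentially the computation of two leading terms in \cite[\S3]{M2}, and that paper also uses the deletion of Lie polynomials from the ends of words. What we add is the translation of the problem into words, and Lemma \ref{lem.first}, which deals with combinations of arbitrarily many words. No result of these papers is assumed.

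Notation is fixed in \S\ref{sec.prelim} and the theorem is proved in \S\ref{sec.degree}. In \S\ref{sec.uniserial} we deduce the classification of uniserial modules, and \S\ref{sec.questions} comments on prime characteristic.

\section{Preliminaries and notation}\label{sec.prelim}

We keep the notation of the introduction and write $D=D(0,0)$. The field $\F$ has characteristic $0$ until \S\ref{sec.questions}.

\subsection{The Lie algebra \texorpdfstring{$\n(S)$}{n(S)}}

Let $\n(S)$ be the Lie algebra generated by the matrices $(\ad D)^lE(S)$, $l\ge0$. On the first block superdiagonal we have $\ad D(\alpha,\lambda)=\lambda+\ad D$. Hence $\h(\alpha,\lambda,S)=\F D(\alpha,\lambda)+\n(S)$, and $\n(S)$ is its nilradical if $\lambda\ne0$.

For $m\ge1$ let $\n_m$ be the span of the iterated brackets of $m$ of these generators. It lies in the $m$-th block superdiagonal, so $\n_m=0$ for $m\ge k$. The nilpotency degree of $\n(S)$ is the largest $m$ with $\n_m\ne0$. Since $\ad D$ preserves every $\n_m$, this space is also the span of the iterated brackets of $D$ and $E(S)$ in which $E(S)$ occurs $m$ times.

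\subsection{Normalized sequences and the outer automorphism}

We record the matrix $S(i)$, starting from its lower left corner, as the polynomial
\[
S_i(X,Y)=\sum_{a,b\ge0}S(i)_{d_i-a,\,1+b}\,X^aY^b\ \in\ \F[X,Y]/(X^{d_i},Y^{d_{i+1}}).
\]
Multiplying $S(i)$ by a nilpotent Jordan block on the left, or on the right, multiplies $S_i$ by $X$, or by $Y$. The coefficient of $X^aY^b$ lies on the $(a+b+1)$-th superdiagonal of $E(S)$.

\begin{definition}\label{def.norm}
The sequence $S$ is \emph{normalized} if
\begin{enumerate}
\item[(N1)] $S_i(0,0)=1$ for $1\le i<k$;
\item[(N2)] $S_{i-1}(0,Z)=S_i(Z,0)$ for $1<i<k$;
\item[(N3)] $S_1(Z,0)=1$ and $S_{k-1}(0,Z)=1$.
\end{enumerate}
The \emph{canonical} sequence $C$ is the one with $C_i=1$ for all $i$.
\end{definition}

This is the normalization of \cite{CLS}, written in terms of polynomials. Let $G(\vec d)$ be the group of matrices $\bigoplus_i\theta_i(J^{d_i}(0))$, where $\theta_i$ is a unit of $\F[Z]/(Z^{d_i})$. It centralizes $D(\alpha,\lambda)$.

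\begin{lemma}\label{lem.norm}
For each admissible $S$ there is exactly one normalized $T$ such that $E(T)$ is $G(\vec d)$-conjugate to $E(S)$.
\end{lemma}

\begin{proof}
Conjugation replaces $S_i$ by $\theta_i(X)S_i(X,Y)/\theta_{i+1}(Y)$. Condition (N1) for the new sequence determines the constants $\theta_i(0)$ up to a common factor, which acts trivially. So we may assume that $S$ satisfies (N1) and that $\theta_i(0)=1$ for all $i$. The other two conditions now read
\[
\theta_1=\frac1{S_1(Z,0)},\qquad
\theta_i^2=\frac{S_{i-1}(0,Z)}{S_i(Z,0)}\quad(1<i<k),\qquad
\theta_k=S_{k-1}(0,Z).
\]
Each equation has a unique solution with constant term $1$.
\end{proof}

The formula
\begin{equation}\label{eq.phi}
\phi(A)_{i,j}=(-1)^{i-j+1}A_{d+1-j,\,d+1-i}
\end{equation}
defines an involutive automorphism of $\gl(d)$, since $\phi(A)$ is the conjugate of $-A^T$ by a fixed antidiagonal matrix. We call $S$ \emph{$\phi$-invariant} if $\phi$ fixes $E(S)$. If $d_i=d_{k+1-i}$ for all $i$, then
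\begin{equation}\label{eq.bar}
\phi(D)=D,\qquad \phi(E(S))=E(\bar S),\qquad\text{where }\ \bar S_i(X,Y)=S_{k-i}(-Y,-X).
\end{equation}
This formula shows that $\bar S$ is normalized whenever $S$ is.

\subsection{Words and Lie polynomials}

Let $\A=\F\langle x,y\rangle$ be the free associative algebra, with the bilinear form $(\ ,\ )$ for which the words are an orthonormal basis. The \emph{Lie polynomials} are the elements of the Lie subalgebra generated by $x$ and $y$. We write $|u|$ for the length of a word $u$ and $\tilde u$ for its reversal. A word with $u=\tilde u$ is a \emph{palindrome}. It is an \emph{even palindrome} if $|u|$ is even, and then each letter occurs in it an even number of times.

\begin{definition}
An element $f\in\A$ is \emph{null} if $(P,f)=0$ for every Lie polynomial $P$. We write $f\equiv g$ if $f-g$ is null.
\end{definition}

A letter is not null, and the homogeneous components of a null element are null. Reversal multiplies an iterated bracket of $n$ letters by $(-1)^{n-1}$, so
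\begin{equation}\label{eq.rev}
\tilde u\equiv(-1)^{|u|-1}u\qquad\text{for every word }u.
\end{equation}
For a letter $z$, let $L_z$ be the linear operator that deletes an initial $z$ from a word and kills the words that do not begin with $z$. Let $R_z$ do the same at the right end. These two operators commute, and
\[
\partial_z=L_z-R_z
\]
is the adjoint of $\ad z$. Hence \emph{$\partial_z$ maps null elements to null elements}.

\begin{lemma}\label{lem.strip}
Let $v=z^auz^b$, where $a,b\ge0$ and $u$ is a non-empty word that neither begins nor ends with the letter $z$.
\begin{enumerate}
\item We have $\partial_z^{a+b}v=(-1)^b\binom{a+b}{b}u$ and $\partial_z^{a+b+1}v=0$.
\item If $u$ is a palindrome and $a+b\ge1$, then there is a scalar $\gamma\ne0$ such that
\[
\partial_z^{a+b-1}v\equiv\gamma\,\big(a-(-1)^{|u|}b\big)\,zu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the powers of $L_z-R_z$ by the binomial theorem, and note that $L_z^iR_z^jv=0$ unless $i\le a$ and $j\le b$. This gives (1), as well as
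\[
\partial_z^{a+b-1}v=(-1)^b\,\frac{(a+b-1)!}{a!\,b!}\,(a\,zu-b\,uz).
\]
If $u$ is a palindrome, then $uz\equiv(-1)^{|u|}zu$ by \eqref{eq.rev}, and (2) follows.
\end{proof}

\section{The nilpotency degree of \texorpdfstring{$\n(S)$}{n(S)}}\label{sec.degree}

Write the word \eqref{eq.w} letter by letter as $w=w_1\cdots w_{d-1}$. Thus $w_i=x$ if the indices $i$ and $i+1$ belong to the same block, and $w_i=y$ otherwise.

\begin{definition}
The sequence $\vec d$ is \emph{odd-symmetric} if $d_i=d_{k+1-i}$ for all $i$ and both $k$ and $d_{(k+1)/2}$ are odd. Equivalently, $w$ is an even palindrome.
\end{definition}

Let $S$ satisfy (N1) and put $E=E(S)$. The matrices $D$ and $E$ are strictly upper triangular. Their $(i,i+1)$ entries are $1$ and $0$ if $w_i=x$, and $0$ and $1$ if $w_i=y$. Therefore
\begin{equation}\label{eq.entry}
P(D,E)_{i,j}=(P,\,w_i\cdots w_{j-1})\qquad\text{if $P\in\A$ is homogeneous of degree }j-i\ge1.
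\end{equation}
To describe the upper right entry in all degrees, we use the finite sum
\[
f_S=\sum_{\text{words }u}u(D,E)_{1,d}\;u\ \in\A .
\]
It satisfies $(P,f_S)=P(D,E)_{1,d}$ for all $P\in\A$, and each of its words contains $y$ exactly $k-1$ times. When $d_1=d_k=1$, the $(k-1)$-th block superdiagonal is the single entry $(1,d)$. Hence
\begin{equation}\label{eq.corner}
\text{if $d_1=d_k=1$, then $\n_{k-1}=0$ if and only if $f_S$ is null.}
\end{equation}

\begin{prop}\label{prop.suff}
If $\vec d$ is odd-symmetric and $S$ is $\phi$-invariant, then $f_S$ is null.
\end{prop}

\begin{proof}
The automorphism $\phi$ fixes $D$ and $E$, so it fixes $P(D,E)$ for every Lie polynomial $P$. As $d$ is odd, $\phi$ changes the sign of the $(1,d)$ entry.
\end{proof}

\subsection{The canonical sequence}

Formula \eqref{eq.entry} involves only the part $E(C)$ of $E(S)$. To use it, we must know which words are null.

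\begin{prop}[Duchamp and Thibon \cite{DT}]\label{prop.DT}
A null word is a power of a letter or an even palindrome. In particular, it is a palindrome.
\end{prop}

\begin{proof}
We use induction on the length. Let $v$ be a null word that is not a power of a letter. Suppose that its two ends differ, say $v=xuy$. Then $\partial_xv=uy$ and $-\partial_yv=xu$ are null. Their numbers of letters $y$ differ by one, so they are not both even palindromes. By induction one of them is a power of a letter, that is, $uy=y^j$ or $xu=x^j$. The other is then $xy^{j-1}$ or $x^{j-1}y$. This is either a single letter or not a palindrome, so it is not null, a contradiction.

Thus $v=z^auz^b$ as in Lemma \ref{lem.strip}, with $a,b\ge1$. By part (1) of that lemma $u$ is null, so it is a palindrome by induction. The word $zu$ is shorter than $v$ and is not a palindrome, so it is not null. Part (2) now gives $a=(-1)^{|u|}b$. Hence $|u|$ is even and $a=b$, and $v$ is an even palindrome.
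\end{proof}

\begin{cor}\label{cor.lower}
Let $\vec d\ne(1,\dots,1)$ and let $S$ be normalized. If $\vec d$ is odd-symmetric with $d_1=d_k=1$, then $\n_{k-2}\ne0$. In all other cases $\n_{k-1}\neq0$.
\end{cor}

\begin{proof}
Suppose that $u=w_1\cdots w_j$ is not null and contains $y$ exactly $m\ge1$ times. Some iterated bracket $P$ of letters has $(P,u)\ne0$. It involves the same letters as $u$, so $P(D,E)\in\n_m$, and $P(D,E)\ne0$ by \eqref{eq.entry}.

Now $w$ contains both letters. If it is not an even palindrome, Proposition \ref{prop.DT} allows us to take $u=w$, with $m=k-1$. If it is one, delete its last letter. The resulting word $u$ has odd length and still contains both letters, so it is not null. Here $m=k-1$ if $d_k>1$, and $m=k-2$ if $d_k=1$.
\end{proof}

The sequence $C$ is $\phi$-invariant when $\vec d$ is odd-symmetric. Thus the corollary, Proposition \ref{prop.suff} and \eqref{eq.corner} already determine the degree of $\n(C)$.

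\subsection{An arbitrary sequence}

It remains to prove the converse of Proposition \ref{prop.suff} for normalized sequences. The next lemma concerns a combination of words with a common prefix $q$ and a common suffix $x\tilde q$, in which just one word continues $q$ with $y$.

\begin{lemma}\label{lem.first}
Let $q$ and $h$ be words, where $h$ contains $y$ an odd number of times, and let $H\in\A$ be arbitrary. Then
\[
g=q\,(yh+xH)\,x\,\tilde q
\]
is not null.
\end{lemma}

\begin{proof}
Suppose that $g$ is null. If $q$ contains both letters, write $q=z^aq'$, where $a\ge1$ and $q'$ begins with the letter other than $z$. By Lemma \ref{lem.strip}(1), $\partial_z^{2a}g$ is a non-zero multiple of $q'(yh+xH)x\tilde q'$. Repeating this, we may assume that $q$ is empty or a power of a letter.

\smallskip
\noindent{\sc Case 1: $q=x^a$ with $a\ge0$.} Here $g=x^ayhx^{a+1}+x^{a+1}Hx^{a+1}$. The words of the Lie polynomial $Q=(\ad x)^ay$ have length $a+1$ and contain $y$, and $(Q,x^ay)=1$. Hence every Lie polynomial $P$ satisfies $(QP,g)=(P,hx^{a+1})$ and $(PQ,g)=0$. Since $([Q,P],g)=0$, the word $hx^{a+1}$ is null. But it contains $x$, and it contains $y$ an odd number of times. This contradicts Proposition \ref{prop.DT}.

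\smallskip
\noindent{\sc Case 2: $q=y^a$ with $a\ge1$.} Here $g=v+y^axHxy^a$, where
\[
v=y^{a+1}hxy^a=y^buy^a,
\]
$b>a$, and $u$ begins and ends with $x$. By Lemma \ref{lem.strip}(1), $\partial_y^{2a+1}$ kills $y^axHxy^a$. So $\partial_y^jv$ is null for all $j\ge2a+1$.

Taking $j=a+b$ shows that $u$ is null. By Proposition \ref{prop.DT}, $u$ is a palindrome with an even number of letters $y$. The word $v$ also has an even number of them, so $a+b$ is even and $b\ge a+2$. We may therefore take $j=a+b-1$, and Lemma \ref{lem.strip}(2) shows that $(b\pm a)\,yu$ is null for one choice of sign. This is impossible, because $b>a$ and $yu$ is not a palindrome.
\end{proof}

\begin{prop}\label{prop.nec}
Let $\vec d$ be odd-symmetric and let $S$ be normalized. If $f_S$ is null, then $S$ is $\phi$-invariant.
\end{prop}

\begin{proof}
Write $k=2c-1$ and $w=p\,x^m\,\tilde p$, where $m=d_c-1$ is even and $p$ ends with the $(c-1)$-th letter $y$ of $w$. Suppose that $S\ne\bar S$, and define $S'$ by
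\[
S'_i=\bar S_i\quad(i<c),\qquad S'_i=S_i\quad(i\ge c).
\]
By \eqref{eq.bar}, $S'$ is $\phi$-invariant. So $S'\ne S$, and $f_S-f_{S'}$ is null by Proposition \ref{prop.suff}.

Let $r$ be the least degree of a monomial that occurs in some $S_i-\bar S_i$ with $i<c$. By (N1), $r\ge1$. Let $\beta_{i,a}$ be the coefficient of $X^aY^{r-a}$ in $S_i-\bar S_i$. Let $v_{i,a}$ be the word obtained from $w$ by deleting $a$ letters $x$ just before the $i$-th $y$ and $r-a$ letters $x$ just after it. Here $i<c$, $0\le a<d_i$ and $0\le r-a<d_{i+1}$. Terms with indices outside this range are omitted below.

\smallskip
\noindent\textsl{Step 1. The element $g=\sum_{i,a}\beta_{i,a}v_{i,a}$ is null.}

We show that $g$ is the component of degree $d-1-r$ of $f_S-f_{S'}$. The matrix $B=E(S)-E(S')$ vanishes below the $(r+1)$-th superdiagonal, and its entries on that diagonal are the $\beta_{i,a}$ and zeros. For a word $u$ of length $d-1-r$, expand
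\[
u\big(D,E(S')+B\big)-u\big(D,E(S')\big).
\]
Each term is a product of $d-1-r$ strictly upper triangular matrices, at least one of which is $B$. So the only contributions to the $(1,d)$ entry are products of one entry $\beta_{i,a}$ of $B$ with $d-2-r$ entries from the first superdiagonals of $D$ and $E(S')$. As in \eqref{eq.entry}, such a product equals $\beta_{i,a}$ if $u=v_{i,a}$, and it is $0$ otherwise.

\smallskip
\noindent\textsl{Step 2. Collecting terms.}

For $1<i<c$ we have $v_{i-1,0}=v_{i,r}$. We also have $\beta_{i-1,0}=\beta_{i,r}$, because both $S$ and $\bar S$ satisfy (N2). Hence
\begin{equation}\label{eq.g}
g=\beta_{c-1,0}\;p\,x^{m-r}\tilde p+\sum_{i<c}\ \sum_{a\ge1}\gamma_{i,a}v_{i,a},
\end{equation}
where $\gamma_{i,a}$ is $\beta_{i,a}$ or $2\beta_{i,a}$. By the choice of $r$, some coefficient in \eqref{eq.g} is non-zero.

\smallskip
\noindent\textsl{Step 3. All the $\gamma_{i,a}$ vanish.}

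If not, choose $\gamma_{i,a}\ne0$ with $i$ least and, for this $i$, with $a$ greatest. Let $q$ be the part of $v_{i,a}$ that precedes its $i$-th $y$. Then $qx^ay$ is a prefix of $p$. The word $v_{i,a}$ begins with $qy$, and by our choice the word in every other non-zero term of \eqref{eq.g} begins with $qx$. In each of these words the prefix $qy$ or $qx$ lies before the suffix $\tilde p$, which starts at the $c$-th $y$. Moreover, $\tilde p$ ends with $x\tilde q$. Therefore
\[
g=\gamma_{i,a}\;q\,(yh+xH)\,x\,\tilde q
\]
for some $H\in\A$, where $v_{i,a}=qyhx\tilde q$. The word $v_{i,a}$ has an even number $k-1$ of letters $y$, so $h$ has an odd number of them. This contradicts Lemma \ref{lem.first}.

\smallskip
\noindent\textsl{Final step.}

We are left with $\beta_{c-1,0}\ne0$, and the word $p\,x^{m-r}\tilde p$ is null. By (N2) and \eqref{eq.bar}, $\beta_{c-1,0}$ is the coefficient of $Z^r$ in
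\[
S_{c-1}(0,Z)-\bar S_{c-1}(0,Z)=S_c(Z,0)-S_c(-Z,0).
\]
So $r$ is odd, and hence so is $m-r$. The word $p\,x^{m-r}\tilde p$ thus has odd length and contains both letters, contrary to Proposition \ref{prop.DT}.
\end{proof}

We can now prove \cite[Theorem 3.17]{CLS}.

\begin{theorem}\label{thm.main}
Let $k\ge2$ and $\vec d=(d_1,\dots,d_k)$. Let $S$ be an admissible sequence, and let $T$ be the normalized sequence for which $E(T)$ is $G(\vec d)$-conjugate to $E(S)$.
\begin{enumerate}
\item If $\vec d=(1,\dots,1)$, then $\n(S)$ is one-dimensional.
\item If $\vec d\neq(1,\dots,1)$ is odd-symmetric with $d_1=d_k=1$, and $T$ is $\phi$-invariant, then $\n(S)$ has nilpotency degree $k-2$.
\item In every other case $\n(S)$ has nilpotency degree $k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we have $D=0$ and $\n(S)=\F E(S)$. Let $\vec d\ne(1,\dots,1)$. Since $G(\vec d)$ centralizes $D$, the algebras $\n(S)$ and $\n(T)$ are conjugate, and we may assume that $S=T$. By Corollary \ref{cor.lower} the degree is $k-1$ unless $\vec d$ is odd-symmetric with $d_1=d_k=1$, and in that case it is at least $k-2$. By \eqref{eq.corner} it then equals $k-2$ if and only if $f_T$ is null. By Propositions \ref{prop.suff} and \ref{prop.nec}, this happens if and only if $T$ is $\phi$-invariant.
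\end{proof}

\begin{example}
Let $\vec d=(1,3,1)$. A normalized sequence has $S_1=1+aY+bY^2$ and $S_2=1+aX+bX^2$, and
\[
f_S=yxxy+2a\,yxy+(a^2+2b)\,yy.
\]
The words $yxxy$ and $yy$ are null and $yxy$ is not. So $\n(S)$ is abelian exactly when $a=0$, which is also the condition for $S=\bar S$.
\end{example}

\section{Uniserial representations of \texorpdfstring{$\g_{n,\lambda}$ and $\g_{n,\lambda,\ell}$}{the extended free Lie algebras}}\label{sec.uniserial}

For completeness we derive the classification theorems \cite[Theorems 4.4 and 4.8]{CLS}. The argument is a condensed form of the one in \cite{CPS,CLS}. In this section $\F$ is algebraically closed, $\lambda\ne0$, $n\ge2$, and all modules are finite dimensional.

Let $V$ have basis $e_0,\dots,e_{n-1}$, and let $t$ act on it by $(t-\lambda)e_j=e_{j+1}$, where $e_n=0$. Extend $t$ to a derivation of the free Lie algebra $\mathcal L(V)$ and of its free $\ell$-step nilpotent quotient $\mathcal N_\ell(V)$, and put
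\[
\g_{n,\lambda}=\langle t\rangle\ltimes\mathcal L(V),\qquad
\g_{n,\lambda,\ell}=\langle t\rangle\ltimes\mathcal N_\ell(V).
\]
A representation of $\g_{n,\lambda}$ is the same as a pair of operators $A$ and $B$, the images of $t$ and $e_0$, with $(\ad A-\lambda)^nB=0$. It is injective on $V$ if and only if $(\ad A-\lambda)^{n-1}B\ne0$.

Take $A=D(\alpha,\lambda)$ and $B=E(S)$ with $S$ admissible. Then $\ad A-\lambda$ multiplies the unit $S_i$ by $X-Y$, and $(X-Y)^j$ vanishes modulo $(X^{d_i},Y^{d_{i+1}})$ exactly when $j\ge d_i+d_{i+1}-1$. So this pair defines a representation injective on $V$ if and only if
\begin{equation}\label{eq.max}
\max\{d_i+d_{i+1}:1\le i<k\}=n+1.
\end{equation}
We denote this representation by $R_{\vec d,\alpha,S}$.

\begin{theorem}\label{thm.free}
The representations $R_{\vec d,\alpha,S}$, with $\vec d$ satisfying \eqref{eq.max} and $S$ normalized, form a complete list without repetitions of the uniserial representations of $\g_{n,\lambda}$ that are injective on $V$, up to isomorphism.
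\end{theorem}

\begin{proof}
A submodule of $R_{\vec d,\alpha,S}$ is stable under the nilpotent part $D$ of $D(\alpha,\lambda)$. So it is stable under $D+E(S)$, which has a single Jordan block. Hence the submodules form a chain.

Conversely, let $U$ be a uniserial module on which the action is injective on $V$. The space $V$ maps the generalized $\mu$-eigenspace of $t$ into the generalized $(\mu+\lambda)$-eigenspace. As $U$ is indecomposable, the eigenvalues of $t$ form a single string $\alpha,\alpha-\lambda,\dots,\alpha-(k-1)\lambda$, and $k\ge2$. Each generalized eigenspace is a uniserial subquotient killed by $V$, so $t$ has one Jordan block on it. In a Jordan basis, $t$ and $e_0$ therefore act as $D(\alpha,\lambda)$ and $E(S)$ for some matrices $S(i)$.

If $S(i)_{d_i,1}=0$, then the last basis vector of block $i$ and the first of block $i+1$ span a decomposable subquotient. So $S$ is admissible and \eqref{eq.max} holds. By Lemma \ref{lem.norm} we may take $S$ normalized. Finally, the action of $t$ determines $\alpha$ and $\vec d$, and an invertible matrix commuting with $D(\alpha,\lambda)$ lies in $G(\vec d)$. So Lemma \ref{lem.norm} also gives the uniqueness of $S$.
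\end{proof}

Following \cite{CLS}, call a representation of $\g_{n,\lambda,\ell}$ \emph{relatively faithful} if it is injective on $V$ and does not kill the last non-zero term of the lower central series of $\mathcal N_\ell(V)$. Say that $(\vec d,S)$ is of \emph{extreme type} if $\vec d$ is odd-symmetric, $d_1=d_k=1$, and $S$ is $\phi$-invariant.

\begin{theorem}
The relatively faithful uniserial representations of $\g_{n,\lambda,\ell}$ are, up to isomorphism and without repetitions, those induced by the $R_{\vec d,\alpha,S}$ of Theorem \ref{thm.free} for which either
\begin{enumerate}
\item $k=\ell+1$ and $(\vec d,S)$ is not of extreme type, or
\item $k=\ell+2$ and $(\vec d,S)$ is of extreme type.
\end{enumerate}
The second case occurs only for odd $\ell$.
\end{theorem}

\begin{proof}
The image of $\mathcal L(V)$ under $R_{\vec d,\alpha,S}$ is $\n(S)$. So $R_{\vec d,\alpha,S}$ induces a relatively faithful representation of $\g_{n,\lambda,\ell}$ if and only if $\n(S)$ has nilpotency degree $\ell$. Since $n\ge2$, condition \eqref{eq.max} excludes $\vec d=(1,\dots,1)$, and Theorem \ref{thm.main} applies.
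\end{proof}

\section{Questions}\label{sec.questions}

The proof of Theorem \ref{thm.main} divides only by $2$ and by positive integers less than $d$. So the theorem also holds when $\operatorname{char}\F>d$. It can fail in small characteristic, and \cite[Question 3.19]{CLS} asks which degrees $\n(C)$ can then have.

Over any field, formula \eqref{eq.entry} gives all the possibly non-zero entries of $P(D,E(C))$ for homogeneous $P$. Hence the nilpotency degree of $\n(C)$ is the largest number of letters $y$ in a string of consecutive letters of $w$ that is not null. This turns the question into one about the words that occur in Lie polynomials modulo a prime, another problem of Sch\"utzenberger, studied in \cite{M1}. For general sequences we ask the following.

\begin{ques}
Let $\F$ have odd characteristic, and let $\vec d$ be odd-symmetric. For which $\vec d$ does Proposition \ref{prop.nec} remain true?
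\end{ques}

\end{document}
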